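# The Age of Incorrect Information for General Markov Sources: When Are Threshold Policies Optimal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the average Age of Incorrect Information (AoII) under a power budget when a Markov source is reported over an unreliable channel with a one-slot delay. For symmetric sources, a mixture of two threshold policies is known to be optimal. For general sources, the threshold structure has been observed numerically and assumed without proof. Let $\varepsilon$ be the largest probability of leaving a source state, and let $\pi_{\min}$ be the smallest stationary probability. We prove that a mixture of two threshold policies is optimal, for every channel and budget, whenever $\varepsilon\le\pi_{\min}$. This condition is sharp: arbitrarily close to it, there are three-state sources for which all mixtures of threshold policies are suboptimal. Without the condition, the worst-case relative loss of threshold policies is of exact order $\varepsilon$ as $\varepsilon\to0$, uniformly in the number of states, the channel and the budget. Lastly, for every irreducible source and budget $\alpha$, we show that some optimal policy distinguishes only $O(1+\log(1/\alpha))$ values of the AoII.

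## I. Introduction

A remote monitor is harmed both by holding a wrong estimate and by holding it for a long time. Maatouk, Kriouile, Assaad and Ephremides [1] introduced the Age of Incorrect Information (**AoII**) to measure these two effects together. They considered a symmetric $N$-state Markov source, an unreliable channel with a one-slot delay, and a power budget. Their main theorem states that a mixture of two policies with consecutive AoII thresholds is optimal.

Threshold results have since been obtained for general penalties with a two-state error process [2], for birth–death sources with a distance-weighted penalty [3], and for symmetric sources with hybrid ARQ [4]. For general sources in continuous time, Cosandal, Akar and Ulukus [5] proved the optimality of thresholds that depend on the source state and on the estimate. Their model discards a packet if the source moves during its transmission. Discrete-time threshold policies are optimized under the same convention in [6], [7]. Luo and Pappas [8] proved a threshold result for a different age, which restarts when the type of error changes.

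In the model of [1], a delivered packet replaces the estimate even when it is already stale, and the AoII then keeps growing. The closest work on general sources in this model is by Bountrogiannis, Ephremides, Tsakalides and Tzagkarakis [9], who also allow hybrid ARQ. They show that a mixture of two stationary policies is optimal and that truncated problems converge to the true one. They observe a threshold structure in experiments and build their algorithm on it, but leave it unproved. Does the theorem of [1] extend to every Markov source, and if not, how much do thresholds lose?

Our contributions are the following.

- For every irreducible source, we obtain an optimal mixture of two policies that ignore the exact value of the AoII beyond a level logarithmic in the inverse budget (Theorem 1). This also gives an exact finite truncation, where that of [9] is asymptotic.
- We prove that a mixture of two threshold policies is optimal for every source with $\varepsilon\le\pi_{\min}$ (Theorem 2). No symmetry or reversibility is required.
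- We show that the threshold structure is false in general, and that the condition $\varepsilon\le\pi_{\min}$ is sharp (Theorem 3).
- We prove that threshold policies are always within a factor $1+2\varepsilon+O(\varepsilon^2)$ of the optimum, and that a loss of order $\varepsilon$ does occur (Theorem 4).

Section II gives the model and Section III treats arbitrary sources. Section IV studies when thresholds are optimal, Section V bounds their loss, and Section VI concludes. The proofs are in the appendices.

## II. System Overview

### A. System Model

The source $X(t)$ is an irreducible Markov chain on $\{1,\dots,N\}$, $N\ge2$, with transition matrix $P$ and stationary law $\pi$. We write
$$\varepsilon_x=1-P(x,x),\qquad \varepsilon=\max_x\varepsilon_x,\qquad \pi_{\min}=\min_x\pi_x .$$
Let $m(x,y)$ be the mean hitting time of $y$ from $x$, with $m(y,y)=0$. First-step analysis and Kac's formula give
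$$m(x,y)=1+\sum_zP(x,z)m(z,y)\quad(x\ne y),\qquad \frac1{\pi_x}=1+\sum_zP(x,z)m(z,x).\tag{1}$$

In slot $t$, the transmitter either sends $X(t)$ ($\psi(t)=1$) or stays idle ($\psi(t)=0$). A packet is delivered with probability $p_s\in(0,1]$, independently of everything else, and feedback is instantaneous. The estimate is $\hat X(t+1)=X(t)$ after a delivery, and $\hat X(t+1)=\hat X(t)$ otherwise. The AoII evolves as
$$S(t+1)=\big(S(t)+1\big)\,\mathbb 1\{X(t+1)\ne\hat X(t+1)\}.$$
The state $Z(t)=(X(t),\hat X(t),S(t))$ is thus either *synchronized*, of the form $(x,x,0)$, or of the form $(x,y,s)$ with $x\ne y$ and $s\ge1$. The initial state is fixed and arbitrary.

This is the model of [1] with a general source. It is also the model of [9] with a constant decoding probability.

### B. Problem Formulation

For a causal policy $\phi$, let
$$C(\phi)=\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb E^\phi S(t),\qquad A(\phi)=\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathbb E^\phi\psi(t).$$
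Given a budget $\alpha\in(0,1]$, the problem is to find
$$C^*(\alpha)=\inf\{C(\phi):A(\phi)\le\alpha\}.\tag{2}$$
Stationary policies below are deterministic. A *mixture* draws one of finitely many stationary policies at time $0$ and follows it forever.

**Definition 1.** A *threshold policy* transmits in state $(x,y,s)$ if and only if $x\ne y$ and $s\ge n(x,y)$, where $n(x,y)\in\{1,2,\dots,\infty\}$. We write $C_{\rm th}(\alpha)$ for the infimum in (2) restricted to mixtures of threshold policies.

**Definition 2.** A stationary policy has *depth* $L$ if its action depends only on $(x,y,\min\{s,L\})$.

Throughout, $K$ denotes a positive constant that depends only on $P$ and $p_s$ and may change from line to line.

## III. General Sources

### A. MDP Characterization

We attach a price $\lambda\ge0$ to each transmission. This gives a Markov Decision Process (**MDP**) with cost $S+\lambda\psi$. For a function $V$ on the states, put $h_x=V(x,x,0)$, and read $V(x,x,s)$ as $h_x$ for every $s$. Define
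$$U(x,y,s)=\sum_zP(x,z)V(z,y,s+1),\qquad G(x,y,s)=U(x,y,s)-U(x,x,s).$$
The quantity $G$ is the gain from a delivery. The Bellman equation reads
$$\theta+V(x,y,s)=s+U(x,y,s)+\min_{\psi\in\{0,1\}}\psi\,\big(\lambda-p_sG(x,y,s)\big).\tag{3}$$
An action attaining the minimum is called *greedy*. Since a policy that never transmits freezes the estimate, the MDP is not unichain. We therefore solve (3) directly, by the vanishing discount method [10].

**Lemma 1.** *For every $\lambda\ge0$, equation (3) has a solution such that $0\le\theta\le K$, $-K\le V\le K(1+\lambda+s)$, and $V$ is nondecreasing in $s$. Every policy satisfies $C+\lambda A\ge\theta$. Under a greedy policy, the time average of $\mathbb E[S+\lambda\psi]$ converges to $\theta$.*

*Proof:* See Appendix A. ∎

We fix the solution constructed there and write $g(\lambda)=\theta$. Let $\phi_\lambda$ be the greedy policy that transmits if and only if $p_sG>\lambda$.

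### B. Structural Results

Let $T^*(x,y)$ be the least expected time, over all policies, needed to synchronize from the pair $(x,y)$. An action is *fast* if it is optimal in this finite shortest-path problem.

**Lemma 2.** *There are an integer $L_\lambda\le K(1+\lambda)$ and a function $w$ such that*
$$V(x,y,s)=s\,T^*(x,y)+w(x,y)\qquad\text{for all }s\ge L_\lambda .$$
*For $s\ge L_\lambda$, the greedy actions are fast and do not depend on $s$.*

*Proof:* See Appendix B. ∎

Under $\phi_\lambda$, the process $(X,\hat X,\min\{S,L_\lambda\})$ is a finite Markov chain, so the average defining $A(\phi_\lambda)$ converges. By Lemma 1, the average defining $C(\phi_\lambda)$ converges too, and
$$g(\lambda)=C(\phi_\lambda)+\lambda A(\phi_\lambda)=\min_\phi\big(C(\phi)+\lambda A(\phi)\big).\tag{4}$$
In particular, $g$ is $1$-Lipschitz.

**Lemma 3.** *For every $\lambda\ge0$, we have $A(\phi_\lambda)\le Ke^{-\lambda/K}$.*

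*Proof:* See Appendix C. ∎

### C. Optimality of the Lagrange Approach

The next lemma is a form of the classical mixing argument [11]. The factor $c$ will be needed in Section V.

**Lemma 4.** *Let $c>0$. For $0\le\lambda\le\bar\lambda$, let $\chi_\lambda$ be a stationary policy whose two averages converge and satisfy $cC(\chi_\lambda)+\lambda A(\chi_\lambda)\le g(\lambda)$. Suppose that $A(\chi_{\bar\lambda})\le\alpha$. Then, for every $\xi>0$, a mixture of at most two of these policies has $A\le\alpha$ and $cC\le C^*(\alpha)+\xi$. If the family contains only finitely many distinct policies, this also holds with $\xi=0$.*

**Theorem 1.** *For every irreducible source, every $p_s$ and every $\alpha$, problem (2) is solved by a mixture of at most two policies $\phi_\lambda$, each of depth at most $K(1+\log(1/\alpha))$.*

*Proof:* Both statements are proved in Appendix D. ∎

### D. Algorithm Implementation

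Lemma 2 allows the AoII to be truncated without error. Cap it at $L=L_\lambda$. At level $L$, allow only fast actions and charge
$$L-1+T^*(x,y)+\lambda\psi .$$
Under a fast action, the expected next value of $T^*$ is $T^*(x,y)-1$. By Lemma 2, the restriction of $V$ therefore solves the Bellman equation of this finite MDP, with the same $\theta$. Hence $g(\lambda)$ is exactly the optimal cost of an MDP with at most $N^2L_\lambda$ states.

## IV. Optimality of Threshold Policies

### A. Structural Results

A larger AoII makes a correct delivery more valuable, but it also makes a stale delivery more harmful. The following inequality shows when the first effect dominates.

**Proposition 1.** *If $\varepsilon\le\pi_{\min}$, then for all $\lambda\ge0$, $x\ne y$ and $s\ge1$,*
$$G(x,y,s+1)-G(x,y,s)\ \ge\ 1-\frac{\varepsilon}{\pi_x}\ \ge\ 0 .$$

*Proof:* See Appendix E. ∎

We also need a stability property. We write $\nu(f)$ for the mean of $f$ under a law $\nu$.

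**Lemma 5.** *Let $\varepsilon<1$. Every stationary policy has convergent averages, given by $C=\nu(S)$ and $A=\nu(\psi)$ for one of its stationary laws $\nu$. The tail of $S$ is geometric, uniformly over all stationary laws of all such policies. Each such law satisfies $\nu(S+\lambda\psi)\ge g(\lambda)$, with equality if and only if the policy is greedy on the support of $\nu$.*

**Theorem 2.** *Suppose that $\varepsilon\le\pi_{\min}$. Then, for every $p_s$ and every $\alpha$, a mixture of at most two threshold policies solves (2). If $\varepsilon<\pi_{\min}$, their thresholds can be taken finite and equal, except at one pair $(x,y)$ where they may differ by one.*

*Proof:* Both statements are proved in Appendix F. ∎

For example, sample any irreducible continuous-time chain with largest exit rate $r$ every $d$ time units. Then $\varepsilon\le rd$, so Theorem 2 applies as soon as $d\le\pi_{\min}/r$.

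**Remark 1.** The proof uses the hypothesis only through the monotonicity of $G$ and the bound $\varepsilon<1$. For the source of [1], $P(x,x)=p_R$ and $P(x,y)=p_t<p_R$ for $y\ne x$. Symmetry gives $G(x,y,s)=(p_R-p_t)(V(x,y,s+1)-h_x)$. This does not depend on the pair $(x,y)$, and it grows by at least $p_R-p_t$ with each unit of $s$. The same argument therefore recovers the mixture of two consecutive common thresholds found in [1].

### B. Sharpness of the Condition

**Theorem 3.** *Let $0<\mu<\varepsilon_0\le1/3$. There are a three-state source with $\varepsilon\le\varepsilon_0$ and $\pi_{\min}\ge\mu$, and a value $p_s\in(0,1)$, such that $C_{\rm th}(1)>C^*(1)$.*

*Proof:* See Appendix G. ∎

Together, Theorems 2 and 3 give an exact boundary. For $\varepsilon_0\le1/3$, mixtures of threshold policies are optimal for all channels, all budgets and all sources with $\varepsilon\le\varepsilon_0$ and $\pi_{\min}\ge\mu$ **if and only if** $\mu\ge\varepsilon_0$.

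The source in Theorem 3 moves around the cycle $1\to2\to3\to1$. State $1$ is a better long-term estimate than state $2$, so at the pair $(1,2)$ one transmits when the AoII is small. When the AoII is large, only the time to synchronize matters, and waiting for the source to reach $2$ is faster on average than risking a stale delivery. The optimal action thus switches from transmitting to idling as the AoII grows.

**Remark 2.** The thresholds of [9] may also depend on a packet count, which is reset whenever the source moves. Both conflicting states in Appendix G can be entered by a move of the source, so the counterexample applies to that class as well.

## V. The Loss of Threshold Policies

The condition $\varepsilon\le\pi_{\min}$ becomes restrictive when the source has many states or rare states. The next guarantee depends on neither.

**Theorem 4.**

*(i) Let $\varepsilon<1$ and $\eta=\varepsilon/(1-\varepsilon)$. For every $p_s$ and every $\alpha$,*
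$$C_{\rm th}(\alpha)\le\big(\eta+\sqrt{1+\eta^2}\big)^2\,C^*(\alpha).$$
*The factor equals $1+2\varepsilon+O(\varepsilon^2)$.*

*(ii) For every sufficiently small $\varepsilon>0$, there are a source with this value of $\varepsilon$ and a budget $\alpha$ such that, with $p_s=1$,*
$$C_{\rm th}(\alpha)\ge(1+\varepsilon/400)\,C^*(\alpha).$$

*Proof:* See Appendices H and I. ∎

For instance, if every state is kept with probability at least $0.99$, thresholds lose less than $2.1\%$, however large the source is.

The policy behind (i) comes from a stopping problem in which every delivery ends the error period, as it does in the model of [5]. To absorb the cost of stale packets, we apply its thresholds to a slowed-down copy of the AoII.

## VI. Conclusion and Future Work

The threshold theorem of [1] extends to every source with $\varepsilon\le\pi_{\min}$, and it can fail immediately beyond this boundary. The resulting loss is of order $\varepsilon$ in the worst case, and every irreducible source has an optimal policy of logarithmic depth.

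Two questions remain open. Our condition is sharp in terms of $\varepsilon$ and $\pi_{\min}$, but Remark 1 shows that it is not necessary for an individual source, and we do not characterize all sources with optimal thresholds. Also, the factor in Theorem 4 diverges as $\varepsilon\to1$, and we do not know whether an absolute constant suffices.

## Appendix A: Proof of Lemma 1

Let $V_\gamma$ be the optimal cost with discount factor $\gamma<1$. Costs are nonnegative and there are two actions. Hence $V_\gamma$ solves the discounted Bellman equation, is attained by a stationary policy, and is the limit of value iteration started from zero [12]. Each iteration preserves monotonicity in $s$, so $V_\gamma$ is nondecreasing in $s$.

Hitting times of the source have geometric tails. Thus there is a constant $B$ such that $\mathbb ES(t)\le B$ for all $t$ if we start synchronized and never transmit. Put $v_\gamma=\min_xV_\gamma(x,x,0)$, so that $0\le(1-\gamma)v_\gamma\le B$.

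Let $x_0$ attain this minimum. From any state, transmit whenever $X=x_0\ne\hat X$. This reaches $(x_0,x_0,0)$ at a time $\tau$ with $\mathbb E\tau^2\le K$, at a cost of at most $(s+\lambda)\tau+\tau^2$. Hence $V_\gamma-v_\gamma\le K(1+\lambda+s)$.

Next, follow the optimal discounted policy, and let $\tau\le\infty$ be the first synchronization time. Since $S(t)\ge t+1$ for $t<\tau$,
$$V_\gamma-v_\gamma\ge\mathbb E\sum_{t<\tau}\gamma^t\big(t+1-(1-\gamma)v_\gamma\big)\ge-B^2 .$$
By a diagonal argument, along some sequence $\gamma\uparrow1$ we have $(1-\gamma)v_\gamma\to\theta$ and $V_\gamma-v_\gamma\to V$ pointwise. Each state has finitely many successors, so the limit solves (3).

Summing (3) along a trajectory gives
$$\sum_{t<T}\mathbb E[S(t)+\lambda\psi(t)]\ge T\theta+V(Z(0))-\mathbb EV(Z(T)),$$
with equality for greedy policies. If $C<\infty$, then $\mathbb ES(T)$ is bounded along a subsequence, which gives $C+\lambda A\ge\theta$.

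For a greedy policy, the left side is $O(T)$ because $V\ge-K$. The AoII rises by at most one per slot, so $((S(T)-S(0))^+)^2\le2\sum_{t\le T}S(t)$. Therefore $\mathbb EV(Z(T))=O(\sqrt T)$, and the average converges to $\theta$. ∎

## Appendix B: Proof of Lemma 2

We optimize in two stages, in the spirit of [13]. Write $i=(x,y)$, and let $Q_\psi$ be the transition matrix of $(X,\hat X)$ under action $\psi$. The function $T^*\le m$ vanishes on the diagonal and satisfies $T^*=1+\min_\psi Q_\psi T^*$ elsewhere. The fast actions are the minimizers.

Under fast actions, $t+T^*(X(t),\hat X(t))$ is a martingale until synchronization. Synchronization therefore takes mean time at most $\max T^*$. Consequently, the finite total-cost problem
$$w(i)=\min_{\psi\text{ fast}}\big\{\lambda\psi-\theta+Q_\psi T^*(i)+Q_\psi w(i)\big\},\qquad w(x,x)=h_x,$$
has a solution with $|w|\le K(1+\lambda)$. Put $\tilde V(i,s)=sT^*(i)+w(i)$. Off the diagonal,
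$$s+\lambda\psi-\theta+Q_\psi\tilde V(\cdot,s+1)(i)=s\big(1+Q_\psi T^*(i)\big)+\big[\lambda\psi-\theta+Q_\psi T^*(i)+Q_\psi w(i)\big].$$
The coefficient of $s$ equals $T^*(i)$ for a fast action, and exceeds it by at least $1/K$ otherwise. The bracket is at most $K(1+\lambda)$ in absolute value. So there is an integer $L$ with $\theta+1\le L\le K(1+\lambda)$ such that, for $s\ge L$, the function $\tilde V$ solves (3), with minimizers that are fast and independent of $s$.

It remains to show that $V=\tilde V$ for $s\ge L$. Call the two functions $V_1,V_2$, in either order. From a state with $s\ge L$, follow a $V_1$-greedy policy until the synchronization time $\tau$. Before $\tau$ we have $S-\theta\ge1$, and $V_1$ is bounded below, so $\mathbb E\tau<\infty$.

The process $(V_2-V_1)(Z(t\wedge\tau))$ is a submartingale. It is dominated by $K(1+\lambda+s+\tau)$ and vanishes at $\tau$. Hence $V_2\le V_1$, and exchanging the roles gives equality. ∎

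## Appendix C: Proof of Lemma 3

Let $\theta_y$ and $\theta_{y,M}$ be the averages of $S$ and $\min\{S,M\}$ when the estimate is frozen at $y$. Geometric tails give $\theta_{y,M}\ge\theta_y-Ke^{-M/K}$. A policy may install $y$ and then stop transmitting, so $g(\lambda)\le\min_y\theta_y$.

Let $\tau_y$ be the hitting time of $y$, let $H=\max m$, and put
$$F(x,y,s)=\mathbb E_x\sum_{t<\tau_y}\big(\min\{s+t,M\}-\theta_{y,M}\big).$$
Then $|F|\le MH$, and
$$\theta_{y,M}+F(x,y,s)=\min\{s,M\}+\sum_zP(x,z)F(z,y,s+1).$$
At $(y,y,0)$, this identity is the renewal–reward formula.

A transmission changes the expected next value of $F$ by at most $2MH$. Take $M=\lfloor\lambda/(2H)\rfloor$. Then both actions satisfy
$$s+\lambda\psi+\mathbb EF(\text{next state})\ge F(x,y,s)+\min_{y'}\theta_{y',M}.$$
Summing over time gives $g(\lambda)\ge\min_y\theta_y-Ke^{-\lambda/K}$.

For $\lambda\ge1$, equation (4) gives $g(\lambda-1)\le g(\lambda)-A(\phi_\lambda)$. The two bounds on $g$ now prove the claim. For $\lambda<1$ it is trivial. ∎

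## Appendix D: Proofs of Lemma 4 and Theorem 1

By Lemma 1, $g(\lambda)\le C^*(\alpha)+\lambda\alpha$. If $A(\chi_0)\le\alpha$, the policy $\chi_0$ suffices.

Otherwise, bisection produces arbitrarily close values $\lambda_1<\lambda_2$ with $A(\chi_{\lambda_1})>\alpha\ge A(\chi_{\lambda_2})$. Both policies satisfy $cC+\lambda_1A\le C^*(\alpha)+\lambda_2\alpha$. Their mixture of rate exactly $\alpha$ therefore has $cC\le C^*(\alpha)+\lambda_2-\lambda_1$. A finite family produces only finitely many such mixtures, so one of them has $cC\le C^*(\alpha)$. This proves Lemma 4.

By Lemma 3, $A(\phi_{\bar\lambda})\le\alpha$ for some $\bar\lambda\le K(1+\log(1/\alpha))$. By Lemma 2, all $\phi_\lambda$ with $\lambda\le\bar\lambda$ have depth at most $K(1+\bar\lambda)$, so they form a finite family. Lemma 4 with $c=1$ gives Theorem 1. ∎

## Appendix E: Proof of Proposition 1

Fix $\gamma<1$ and consider value iteration from $V_0=0$:
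$$V_{k+1}(x,y,s)=s+\min\big\{\gamma U_k(x,y,s),\ \lambda+\gamma(1-p_s)U_k(x,y,s)+\gamma p_sU_k(x,x,s)\big\}.$$
For $s\ge1$, put
$$D_k(x,y,s)=V_k(x,y,s+1)-V_k(x,y,s),\qquad \bar D_k(x,y,s)=\sum_zP(x,z)D_k(z,y,s+1).$$
Thus $D_k(x,x,s)=0$, and $\bar D_k$ is the increment of $U_k$ in $s$. We prove by induction that
$$0\le D_k(x,y,s)\le m(x,y),\qquad \bar D_k(x,y,s)\ge\bar D_k(x,x,s).\tag{5}$$

Both statements hold for $k=0$. Assume them for $k$. The increment of a minimum of two functions lies between their two increments. Hence, for $x\ne y$,
$$1+\gamma\bar D_k(x,x,s)\le D_{k+1}(x,y,s)\le1+\gamma\bar D_k(x,y,s).\tag{6}$$
Together with (1), this gives the first half of (5) for $k+1$.

Now let $z\ne x$. Apply the upper bound in (6) at $(z,x,s+1)$, and separate the term in which the source stays at $z$:
$$\begin{aligned}
D_{k+1}(z,x,s+1)&\le(1-\varepsilon_z)\gamma D_k(z,x,s+2)+1+\sum_{z'\ne z}P(z,z')m(z',x)\\
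&=(1-\varepsilon_z)\gamma D_k(z,x,s+2)+\varepsilon_z\,m(z,x)\\
&\le(1-\varepsilon)\gamma D_k(z,x,s+2)+\varepsilon\,m(z,x).
\end{aligned}$$
The equality uses (1), and the last step uses $\gamma D_k\le m$. Multiply by $P(x,z)$, sum over $z$, and apply Kac's formula:
$$\bar D_{k+1}(x,x,s)\le(1-\varepsilon)\gamma\bar D_k(x,x,s+1)+\varepsilon\Big(\frac1{\pi_x}-1\Big).\tag{7}$$
For $y\ne x$, keep only the term $z=x$ in $\bar D_{k+1}(x,y,s)$ and use the lower bound in (6):
$$\bar D_{k+1}(x,y,s)\ge(1-\varepsilon)\big(1+\gamma\bar D_k(x,x,s+1)\big).\tag{8}$$
Subtracting (7) from (8) gives
$$\bar D_{k+1}(x,y,s)-\bar D_{k+1}(x,x,s)\ge1-\varepsilon/\pi_x\ge0 .$$
This completes the induction. The proposition follows by letting $k\to\infty$, and then $\gamma\uparrow1$ along the sequence of Appendix A. ∎

## Appendix F: Proofs of Lemma 5 and Theorem 2

*1) Lemma 5.* Let $\beta$ be the smallest positive entry of $P$. From $(x,y,s)$, fix a shortest source path from $x$ to $y$. Consider the event that the source follows this path, except that it stays put in the first slot with a delivery. Since $\varepsilon<1$, each prescribed move has conditional probability at least $\beta$. So every policy synchronizes within $N$ slots with probability at least $\beta^N$. This gives the uniform geometric tails.

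The Cesàro averages of the laws of a countable Markov chain converge pointwise. By the tail bound, the limit is a stationary probability law $\nu$, and the averages of $S$ and $\psi$ converge to $\nu(S)$ and $\nu(\psi)$. The last assertion follows by integrating (3) against a stationary law, under which $V$ is integrable.

*2) Theorem 2.* By Proposition 1, every $\phi_\lambda$ is a threshold policy. The first claim therefore follows from Theorem 1.

Suppose that $\varepsilon<\pi_{\min}$. Then $G$ is strictly increasing and unbounded in $s$, so every $\phi_\lambda$ has finite thresholds. If $A(\phi_0)\le\alpha$, we are done. Otherwise, the bisection of Appendix D converges to some $\lambda^*$, and one pair $\phi^-,\phi^+$ with $A(\phi^-)>\alpha\ge A(\phi^+)$ occurs infinitely often. By continuity of $g$, both policies attain $g(\lambda^*)$.

At $\lambda^*$, define for each pair $x\ne y$
$$n_1=\min\{s:p_sG(x,y,s)\ge\lambda^*\},\qquad n_2=\min\{s:p_sG(x,y,s)>\lambda^*\}\le n_1+1.$$
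Every policy with thresholds in $\{n_1,n_2\}$ is greedy.

Move each threshold of $\phi^\pm$ to the nearest point of $\{n_1,n_2\}$. This changes only nongreedy actions, so by Lemma 5 the old stationary law remains stationary. A policy with finite thresholds has only one stationary law, since $(1,1,0)$ is reachable from every state: the source can move to $1$ and stay there until the estimate is $1$. The two rates are therefore unchanged.

Now pass from one modified policy to the other by changing one threshold at a time. Some two consecutive policies have rates on either side of $\alpha$. Their mixture of rate $\alpha$ satisfies $C+\lambda^*\alpha=g(\lambda^*)\le C^*(\alpha)+\lambda^*\alpha$, so it is optimal. ∎

## Appendix G: Proof of Theorem 3

*1) The source.* Choose $a\in(1/\varepsilon_0,1/\mu)$, so that $a>3$. For small $d>0$, put
$$\Sigma=(a+2d)^2,\qquad a_1=a+d,\qquad a_2=a,\qquad a_3=\Sigma-a_1-a_2 .$$
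From $x$, the source moves to $x+1$ (cyclically) with probability $1/a_x$, and otherwise stays. Then $\pi_x=a_x/\Sigma$. For small $d$ we have $a_2<a_1<a_3$, so $\varepsilon=1/a\le\varepsilon_0$ and $\pi_{\min}=a/\Sigma\ge\mu$.

Let $\Delta(x,y)=m(x,y)-1/\pi_x$. Then
$$\Delta(1,2)=a_1-\frac{\Sigma}{a_1}<0,\qquad \Delta(1,3)=a_1+a_2-\frac{\Sigma}{a_1},\qquad \Delta(2,1)=a_2+a_3-\frac{\Sigma}{a_2}.$$
As $d\to0$, the last two tend to $a$ and $a^2-2a$. Fix $d$ small enough that both are positive. We take $\lambda=0$, so that $\theta=C^*(1)$, and let $p_s\to0$. All $O(\cdot)$ constants below are independent of $p_s$.

*2) Large AoII.* By Lemma 2,
$$\lim_{s\to\infty}\frac{G(x,y,s)}s=\sum_zP(x,z)\big(T^*(z,y)-T^*(z,x)\big).$$
The estimate cannot change before the first slot in which the channel is good. Hence $T^*(z,y)$ lies between $m(z,y)$ and the expected minimum of $\tau_y$ and an independent geometric time of mean $1/p_s$. So $T^*\to m$ as $p_s\to0$, and by (1) the limit above tends to $\Delta(x,y)$. For each small $p_s$ and all sufficiently large $s$, we obtain
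$$G(1,2,s)<0,\qquad G(1,3,s)>0,\qquad G(2,1,s)>0.\tag{9}$$

*3) Small AoII.* By (3) and $\theta\ge0$, we have $V\le s+U$. Iterating until the source hits $y$ gives $V(x,y,s)\le h_y+O(s)$.

Iterating twice from $(y,y,0)$ gives $h_y\le1+\mathbb EV(Z(2))$ under the idle policy. For both $x\ne y$, the event $Z(2)=(x,y,2)$ has a fixed positive probability. Applying the upper bound to the other outcomes gives $V(x,y,2)\ge h_y-O(1)$. By monotonicity, $V(x,y,s)=h_y+O(s)$ for $s\ge2$. Therefore, at every state,
$$G(x,y,s)=h_y-h_x+O(s).\tag{10}$$

Let $\nu_y$ be the stationary law when the estimate is frozen at $y$, and let $\theta_y=\nu_y(S)$. Integrating (3) against $\nu_y$ and using (10), we find
$$\theta_y-\theta=p_s\,\nu_y(G^+)=p_s\sum_x\pi_x(h_y-h_x)^++O(p_s).$$
Subtracting the cases $y=2$ and $y=1$ yields
$$\theta_2-\theta_1\le p_s(h_2-h_1)^++O(p_s).$$
Now $\theta_y=\mathbb E[\ell_y(\ell_y+1)]/(2\Sigma)$, where $\ell_y$ is the sum of the geometric sojourn times in the two states other than $y$. Since $a_1>a_2$, the difference $\theta_2-\theta_1$ is positive, and it does not depend on $p_s$. Thus $h_2-h_1\to\infty$. By (10), for small $p_s$,
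$$G(1,2,2)>0.\tag{11}$$

*4) No threshold policy is optimal.* Fix $p_s<1$ such that (9) and (11) hold. Suppose that a stationary policy has a stationary law $\nu$ with $\nu(S)=\theta$. By Lemma 5, it is greedy on the support of $\nu$.

Any finite run of transmissions can fail. So if the estimate $y$ occurs in the support, then so do all states $(x,y,s)$ with $x\ne y$ and $s\ge2$. By (9), estimate $3$ leads to estimate $1$, and estimate $1$ leads to estimate $2$. The support therefore contains $(1,2,s)$ for all $s\ge2$. The policy transmits at $(1,2,2)$ by (11), and idles at $(1,2,s)$ for large $s$ by (9). Hence it is not a threshold policy.

*5) The gap is uniform.* Suppose that a sequence of threshold policies has costs tending to $\theta$. Along a subsequence, their thresholds converge in $\{1,\dots,\infty\}$. By the uniform tails in Lemma 5, we may also assume that their stationary laws converge in total variation, together with the means of $S$. The limit law is stationary for the limit threshold policy and has mean $\theta$, which contradicts step 4. So the costs of threshold policies, and of their mixtures, stay bounded away from $\theta$. ∎

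## Appendix H: Proof of Theorem 4(i)

*1) A stopping problem.* Fix $\lambda$, with $\theta=g(\lambda)$. Start from source $x$, estimate $y\ne x$, and a real age $\sigma\ge1$. Slot $t=0,1,\dots$ costs $\sigma+t-\theta+\lambda\psi(t)$. The problem ends at the first of two events:

- a value $x'$ is delivered, with final cost $h_{x'}+\theta$;
- the source moves to $y$ without a delivery, with final cost $h_y$.

Let $W(x,y,\sigma)$ be the optimal expected cost, and put $W(y,y,\cdot)=h_y$. The duration is at most $\tau_y$, which has a geometric tail. Hence
$$\theta+W(x,y,\sigma)=\sigma+\min_\psi\Big\{\lambda\psi+p_s\psi(h_x+\theta)+(1-p_s\psi)\sum_zP(x,z)W(z,y,\sigma+1)\Big\},\tag{12}$$
and the minimizer $\psi'(x,y,\sigma)$, with ties resolved by idling, is an optimal rule. As an infimum of increasing affine functions, $W$ is concave and nondecreasing in $\sigma$. By (12), $\psi'$ is nondecreasing in $\sigma$.

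Let $T(x,y,\sigma)$ be the mean duration under $\psi'$, with $T(y,y,\cdot)=0$. Using at age $\sigma'$ the rule that is optimal at age $\sigma$ gives
$$W(x,y,\sigma')\le W(x,y,\sigma)+(\sigma'-\sigma)T(x,y,\sigma).\tag{13}$$
Thus $T$ is a supergradient of $W$, and is nonincreasing in $\sigma$.

The function $V$ satisfies (12) with $h_x+\theta=U(x,x,0)$ replaced by $U(x,x,s)$, which is at least as large. Following $\phi_\lambda$ in the stopping problem therefore shows that $W\le V$ at integer ages. In particular,
$$\sum_zP(x,z)W(z,x,1)\le h_x+\theta.\tag{14}$$
Finally, define $\ell_x$ by $\varepsilon_x\ell_x=\sum_zP(x,z)T(z,x,1)$.

*2) The policy and its drift.* Let $\kappa\in(0,1)$ and $\sigma_s=1+\kappa(s-1)\le s$. Let $\chi_\lambda$ idle when synchronized, and otherwise take the action $\psi=\psi'(x,y,\sigma_s)$. This is a threshold policy, and $\psi\le\psi'(x,y,s)$.

Put $\Phi(x,y,s)=W(x,y,\sigma_s)$ and $\Phi(x,x,0)=h_x$. We claim that at every state,
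$$\theta+\Phi-\mathbb E\Phi(\text{next state})\ge\kappa s+\lambda\psi+(1-\kappa)T(x,y,s)-\kappa p_s\psi\,s\,\varepsilon_x\ell_x.\tag{15}$$
At a synchronized state, this is (14). Otherwise, note that $\sigma_{s+1}=\sigma_s+\kappa=1+\kappa s$. By (13), (14) and the monotonicity of $T$,
$$W(z,y,\sigma_{s+1})\le W(z,y,\sigma_s+1)-(1-\kappa)T(z,y,s+1),$$
$$\sum_zP(x,z)W(z,x,\sigma_{s+1})\le h_x+\theta+\kappa s\,\varepsilon_x\ell_x .$$
Combine these bounds with (12) at $\sigma_s=\kappa s+1-\kappa$. This gives (15) with $T(x,y,s)$ replaced by
$$1+(1-p_s\psi)\sum_zP(x,z)T(z,y,s+1).$$
This quantity is at least $T(x,y,s)$, because $\psi\le\psi'(x,y,s)$. The claim follows.

*3) The cost of stale packets.* Let $\nu$ be the stationary law of $\chi_\lambda$ given by Lemma 5. Write $C=\nu(S)$, $A=\nu(\psi)$ and $D=\nu(T)$. Let $f=p_s\psi P(X,X)$ be the probability of a delivery that synchronizes. We show that
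$$\nu(fS^2)\le2C,\qquad \nu(f\ell_X^2)\le2D.\tag{16}$$

Let $S'$ be the next value of the AoII. Stationarity of $S(S+1)/2$ gives $C=\mathbb E[S(S+1)/2;\,S'=0]$, which proves the first bound.

For the second, error periods start from $(x,x,0)$ at rate $\varepsilon_x\nu(x,x,0)$. By flow balance at that state, this rate is at least $\nu(f\,\mathbb 1\{X=x\})$. Couple such a period with the stopping problem started at age $1$, using the same source and channel, and let $\tau$ be the duration of the latter. Then $\mathbb E\tau=\ell_x$. Since $\psi\le\psi'$, the two processes visit the same states during the first $\tau$ slots. The expected sum of $T$ over these slots is
$$\mathbb E\sum_{t<\tau}(\tau-t)\ge\ell_x^2/2.$$
Multiplying by the rate and summing over $x$ proves the second bound.

Since $\varepsilon_x\le\eta P(x,x)$, the Cauchy–Schwarz inequality and (16) give
$$\nu(p_s\psi\,S\,\varepsilon_X\ell_X)\le\eta\,\nu(fS\ell_X)\le2\eta\sqrt{CD}.$$

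*4) Conclusion.* The function $\Phi$ grows at most linearly, so we may integrate (15) against $\nu$:
$$\theta-\lambda A\ge\kappa C+(1-\kappa)D-2\kappa\eta\sqrt{CD}\ge\Big(\kappa-\frac{\kappa^2\eta^2}{1-\kappa}\Big)C .$$
For $\kappa=1-\eta/\sqrt{1+\eta^2}$, the last coefficient equals $c=(\eta+\sqrt{1+\eta^2})^{-2}$. Thus $cC(\chi_\lambda)+\lambda A(\chi_\lambda)\le g(\lambda)$ for every $\lambda$. Since $g\le K$, we have $A(\chi_\lambda)\le\alpha$ for large $\lambda$. Lemma 4 finishes the proof. ∎

## Appendix I: Proof of Theorem 4(ii)

*1) The source.* Let $b=0.99$. For small $\varepsilon$, define a small $\delta>0$ by
$$\zeta:=\frac{\delta b^2}{1-b+b\delta}=1.5\,\varepsilon b .$$
Let $M\ge1/\varepsilon$ be an integer. Below, $o(1)$ refers to $M\to\infty$ with $\varepsilon$ fixed.

The source has a hub $o$, two states $u$ and $v$, and disjoint *corridors*. A corridor of length $k$ is a directed path of $kM$ states. In each slot, $o$ is left with probability $M^{-4}$, $u$ with probability $\varepsilon$, and every other state with probability $1/M$. The moves are as follows.

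- From $o$, the source enters an *entry corridor* of length $k=1$ or $k=2$, with equal probabilities. Both lead to $u$.
- On leaving $u$, it visits $v$ with probability $1-\delta$ and skips it otherwise. We call the stay in $\{u,v\}$ a *passage*.
- After a passage, with probability $b$, it enters one of $M$ *return corridors* of length $1$, chosen uniformly, which leads back to $u$. Otherwise it goes to $o$.

Take $p_s=1$ and $\lambda=6M^4$. Measure time in units of $M^2$ slots and cost in units of $M^4$, so that a transmission costs $6$. The duration of a corridor converges to its length, and that of a passage to $0$, in every moment.

A *cycle* runs from one departure from $o$ to the next. Its *excess* is its total cost $\sum(S+\lambda\psi)$ minus half the sum of the squared lengths of its corridors. The subtracted term has mean $5/4+99/2=50.75$. A corridor of length $k$ that is entered with age $a$, and crossed without synchronization or transmission, contributes $ak+o(1)$ to the excess.

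*2) A policy that is not a threshold policy.* While the estimate is $o$, let $\phi^\circ$ transmit at $u$ if the age is below $1.5$, and transmit at $v$ always. Let it also transmit at $o$ when the estimate is wrong, and idle in all other cases. It makes at most two transmissions per cycle.

If $k=1$, it sends $u$. With probability $\varepsilon b$, the packet is stale and the age $1$ is carried into a return corridor. The mean AoII part of the excess is $\varepsilon b+o(1)$.

If $k=2$, the age is reset at each visit to $v$, up to an event of probability $o(1)$. The corridor before passage $i$ adds to the age carried past passage $j\ge i$ only if passages $i,\dots,j$ all skip $v$. Passage $j$ occurs and is followed by a return corridor with probability $b^j$. Up to $o(1)$, the mean AoII part of the excess is therefore
$$\sum_{1\le i\le j}\big(1+\mathbb 1\{i=1\}\big)b^j\delta^{j-i+1}=\frac{101\,b\delta}{1-b\delta}\le1.1\,\zeta$$
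for small $\varepsilon$.

Hence $\phi^\circ$ has mean excess at most $12+1.325\,\varepsilon b+o(1)$. Its mean AoII cost per cycle is at most $52$ for large $M$.

*3) A pathwise bound for threshold policies.* Consider a threshold policy in its stationary regime. We will show that its mean excess is at least $12+1.5\,\varepsilon b-o(1)$, uniformly over policies. We may assume that this mean is at most $13$.

If the AoII is nonzero in the last slot of a sojourn at $o$, it is nonzero throughout that sojourn. With probability $1-o(1)$ the sojourn exceeds $M^3$ slots, and such an error then costs at least $M^2/2$ units. Since the mean cost is bounded, with probability $1-o(1)$ the system is synchronized both just before the cycle and in its last slot. With probability $1-o(1)$, moreover, no corridor is used twice in the cycle and all durations are within $o(1)$ of their limits. Call such a cycle *typical*.

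Consider the first transmission made before the source reaches $o$. Let $r$ be the number of return corridors completed before it, or in the whole cycle if there is no such transmission. Define the *charge* of the cycle as $r+Y$, with $Y$ given below.

| First transmission | $Y$ | Conditional mean of $Y$ |
|---|---|---|
| none | $0$ | $0$ |
| in a corridor | $10$, plus $3$ if at least three more return corridors follow | $10+3b^3>12.9$ |
| at $u$ | $12$, plus $k$ if the packet is stale and a return corridor follows | $12+k\varepsilon b$ |
| at $v$ | $12$, plus $1$ if a later passage skips $v$ and is followed by a return corridor | $12+\zeta$ |

The last entry holds because the probability in question solves $\zeta=b(\delta b+(1-\delta)\zeta)$.

In a typical cycle, the excess is at least the charge minus $o(1)$. Indeed, each of the first $r$ return corridors contributes at least $1$. The AoII contribution of any other corridor is at least $-2$ if it contains a transmission, and at least $0$ otherwise. If $j\ge1$ transmissions are made outside $o$, another is needed at $o$. For $j\ge2$, the excess is therefore at least $r+6(j+1)-2j\ge r+14\ge r+Y$. For $j=1$, the transmissions cost $12$, and the three cases are as follows.

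- After a transmission in a corridor, the next three return corridors are entered with ages at least $0$, $1$ and $2$.
- After a stale transmission of $u$, an age of at least $k$ is carried into the next corridor.
- With estimate $v$, a passage that skips $v$ carries an age of at least $1$ into the next corridor.

If the cycle has $R$ return corridors, its charge is at most $R+14$ and its excess is at least $-2-R/2$. The law of $R$ is geometric and does not depend on $M$, so atypical cycles affect the comparison by $o(1)$. It remains to bound the mean charge of a cycle that starts synchronized.

*4) The mean charge.* Let $\omega\ge0$ be the infimum, over histories and policies, of the expected remaining charge at an arrival at $u$ before any transmission. If a passage ends with no transmission made so far, the expected remaining charge is at least $b\min\{12.9,1+\omega\}$. Hence
$$\omega\ge\min\big\{12,\ b\min\{12.9,\,1+\omega\}\big\},$$
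which forces $\omega\ge12$. Letting the first passage go by thus has expected charge at least $12.9b>12.7$.

Consequently, the conditional mean charge is $12+k\varepsilon b$ if the first transmission is made at $u$ in the first passage. In all other cases it is at least $12+\zeta=12+1.5\,\varepsilon b$. Up to events of probability $o(1)$, there are two possibilities.

- If $n(u,o)\le1.5M^2$, then for $k=2$ the policy transmits no later than its first slot at $u$. The mean charges for $k=1$ and $k=2$ are at least $12+\varepsilon b$ and $12+2\varepsilon b$.
- If $n(u,o)>1.5M^2$, then for $k=1$ the first transmission is not made at $u$ in the first passage. Both mean charges are at least $12+1.5\,\varepsilon b$.

In either case, the mean excess is at least $12+1.5\,\varepsilon b-o(1)$.

*5) Conclusion.* For large $M$, the Lagrangian cost per cycle of every threshold policy exceeds that of $\phi^\circ$ by at least $0.17\varepsilon$. The mean cycle length does not depend on the policy. Take $\alpha=A(\phi^\circ)$. A feasible mixture of threshold policies spends no more on transmissions than $\phi^\circ$, so its AoII cost per cycle is larger by at least $0.17\varepsilon$. Therefore
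$$C_{\rm th}(\alpha)\ge\Big(1+\frac{0.17\,\varepsilon}{52}\Big)C(\phi^\circ)\ge\Big(1+\frac{\varepsilon}{400}\Big)C^*(\alpha).\qquad∎$$
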